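\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wM}{\widetilde M}
\newcommand{\wZ}{\widetilde Z}

\begin{document}
\title[Spin surgeries and the sign of the Dirac operator]{Scalar curvature on spin surgeries and the sign of the Dirac operator}
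\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Wang's theorem that, under the rational strong Novikov conjecture, complete metrics of non-negative scalar curvature on spin surgeries of a closed aspherical manifold are Ricci-flat. For a metric that is not Ricci-flat, the sign of the Dirac operator defines a $K$-homology class of the aspherical manifold, even without a spectral gap. This class has infinite order and zero higher index. In the non-spin case the conjecture is applied, as in the original proof, to the double cover of the fundamental group that acts on spinors.
\end{abstract}

\maketitle

\section{Introduction}

A large fundamental group tends to obstruct positive scalar curvature. The basic example is the torus, treated by Schoen--Yau \cite{SY} in low dimensions and by Gromov--Lawson \cite{GL80,GL83} in general. Rosenberg \cite{Ros} related the corresponding problem for closed aspherical manifolds to the strong Novikov conjecture. Two recent preprints \cite{OAI,MWXYZ} settle that problem without the conjecture, by a non-linear deformation of the metric.

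Attaching a non-compact piece creates a separate difficulty. The scalar curvature may decay at infinity, and then the Dirac operator need not have a spectral gap. Wang--Zhang \cite{WZ} overcame this for connected sums of a closed enlargeable manifold with a spin manifold; see also Liu \cite{Liu}. In low dimensions, minimal hypersurfaces handle non-spin summands as well \cite{CL,CCZ}. For aspherical manifolds of any dimension, J.~Wang \cite{Wang} obtained the next two theorems.

\begin{theorem}\label{thm:sum}
Suppose that $M^n$ is closed and aspherical and that $\pi_1(M)$ satisfies the rational strong Novikov conjecture. For every spin manifold $N^n$, all complete metrics on $M\# N$ with $\Sc\geq0$ are Ricci-flat.
\end{theorem}

This is the case of the following theorem in which $\Omega$ is a ball.

\begin{theorem}\label{thm:main}
Suppose that $M^n$ is closed and aspherical. Let $\Omega\subset M$ be a region with smooth boundary for which $\pi_1(\Omega)\to\pi_1(M)$ is trivial, with the spin structure of a lift to the universal cover $\wM$. Form
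\[
Z=(M\setminus\Omega)\cup_{\partial\Omega}N
\]
by gluing in a spin manifold $N^n$, possibly non-compact, along a spin diffeomorphism $\partial N\to\partial\Omega$. If $\pi_1(M)$ satisfies the rational strong Novikov conjecture, then all complete metrics on $Z$ with $\Sc\geq 0$ are Ricci-flat.\footnote{As usual $Z$ is taken to be connected. Otherwise the proof gives a Ricci-flat component, which still excludes $\Sc>0$.} In particular, none of them has $\Sc>0$.
\end{theorem}

The hypothesis needs one comment. It concerns the assembly map
\[
\mu\colon K_*^G(\wM)\longrightarrow K_*(C^*_r(G)),
\]
where $G$ is the group acting on the spinors of $\wM$. For spin $M$ this is $\pi_1(M)$ itself. For non-spin $M$ it is a double cover of the orientation-preserving subgroup of $\pi_1(M)$. Following \cite[Section 3.B]{Ros}, the proof in \cite{Wang} then takes its indices in $C_r^*(G)$, and we read the hypothesis accordingly (Conjecture~\ref{conj}). We do not claim that injectivity for $\pi_1(M)$ implies injectivity for this double cover. Remarks~\ref{rem:same} and~\ref{rem:cover} show that our use of the conjecture is the same as in \cite{Wang}, and that the statement for $\pi_1(M)$ alone suffices when $M$ is orientable and has a finite spin cover.

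The aim of this paper is a short proof of Theorem~\ref{thm:main}. We derive it from a statement with no hypothesis on the group.

\begin{theorem}\label{thm:class}
Let $M$ and $Z$ be as above, and suppose that $Z$ has a complete metric with $\Sc\geq0$ that is not Ricci-flat. Then the kernel of $\mu$ contains a class that agrees with the Dirac class of $\wM$ outside one $\pi_1(M)$-orbit. This class has infinite order.
\end{theorem}

The class is given by $\sign(D)$, where $D$ is the Dirac operator of a covering of $Z$. The curvature assumption bounds the resolvent $(D+it)^{-1}$, cut off to the part coming from $M$, uniformly as $t\to0$. A commutator contains two such resolvents, so the integral formula for the commutators of $\sign(D)$ converges in norm. Since $\sign(D)^2=1$, the index vanishes.

The proof in \cite{Wang} compares $Z$ with a second manifold $\Omega\cup N$ through a Callias-type operator. It constructs an index from almost idempotents, transplants it to a cocompact manifold, and identifies it using relative index theory \cite{XY} and the Atiyah--Singer theorem. A further argument gives Ricci-flatness. None of these steps is needed here.

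Several ingredients are borrowed. The estimate of Lemma~\ref{lem:local} is a form of Carron's non-parabolicity at infinity \cite{Car}. Poincar\'e inequalities and the Ricci identity for spinors serve a similar purpose in \cite{Wang}, following \cite{WZhu}. Using the sign of an \emph{invertible} Dirac operator to kill an index is standard \cite[Chapter 12]{HR}, and estimating commutators by resolvent integrals goes back to Baaj--Julg \cite{BJ}. Our contribution is to observe that the local estimate can replace invertibility once $N$ is collapsed to a point.

The choice $N=\partial\Omega\times[0,1)$ recovers another result of \cite{Wang}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, no complete metric on $M\setminus\overline\Omega$ has positive scalar curvature.
\end{corollary}

Section~\ref{sec:prelim} recalls the standard facts that we use. Section~\ref{sec:sign} contains the analysis, and Section~\ref{sec:proof} applies it to spin surgeries.

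\section{Preliminaries on $K$-homology and higher indices}\label{sec:prelim}

Our references are \cite[Chapters 8--12]{HR} and, for group actions, \cite{BCH,Roe}. Let a countable group $G$ act properly and isometrically on a Riemannian manifold $X$, and put $K_n^G(X)=KK^G_n(C_0(X),\C)$.

\begin{definition}
A \emph{cycle} for $K_n^G(X)$ consists of a Hilbert space $H$ with covariant representations of $C_0(X)$ and $G$, and a bounded self-adjoint equivariant operator $F$ such that $[\phi,F]$ and $(F^2-1)\phi$ are compact for all $\phi\in C_0(X)$. For even $n$, the space $H$ is graded and $F$ is odd.
\end{definition}

An operator $T$ is \emph{locally compact} if all $\phi T$ and $T\phi$ are compact. A locally compact perturbation of $F$ does not change the class $[F]$. Classes restrict to invariant open subsets and push forward under proper equivariant maps, and the push-forward is invariant under proper equivariant homotopy.

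Let $Y^n$ be a complete spin manifold on which $G$ acts properly and isometrically, with a lift to the spin structure. Its Dirac operator $D$ is essentially self-adjoint on compactly supported smooth spinors. For $u\in C_0(\R)$ the operator $u(D)$ is locally compact, and it has finite propagation if $\widehat u$ has compact support. The operator $D(1+D^2)^{-1/2}$ defines the \emph{Dirac class} $[D_Y]\in K_n^G(Y)$, which has two well-known properties \cite[Sections 10.8 and 11.2]{HR}.
\begin{enumerate}
\item[(D1)] Its restriction to an invariant open set $O$ depends only on the metric and the equivariant spin structure of $O$.
\item[(D2)] After forgetting $G$, its restriction to an open coordinate ball $B$ generates $K_n(B)\cong\Z$.
\end{enumerate}

Now let $G$ act cocompactly on $X$, and let $(H,F)$ be a cycle with $C_0(X)$ acting non-degenerately. The \emph{equivariant Roe algebra} $J=C^*(H)^G$ is the norm closure of the equivariant, locally compact operators of finite propagation over $X$. Every equivariant operator of finite propagation is a multiplier of $J$. Choose a real function $\psi\in C_c^\infty(X)$ whose translates satisfy $\sum_{\gamma\in G}\psi_\gamma^2=1$, and set
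\begin{equation}\label{eq:Fprime}
F'=\sum_{\gamma\in G}\psi_\gamma F\psi_\gamma .
\end{equation}
This operator is equivariant, has finite propagation, and is an involution modulo $J$. The boundary map in $K$-theory therefore gives it an index in $K_n(J)$. The \emph{higher index} $\mu[F]$ is the image of this index under the canonical map $K_n(J)\to K_n(C_r^*(G))$; see \cite{Roe}.

\begin{lemma}\label{lem:vanish}
If $F^2=1$ and $F-F'\in J$, then $\mu[F]=0$.
\end{lemma}

\begin{proof}
In this case $F$ is a multiplier of $J$ that lifts $F'$ modulo $J$ to an exact involution. The boundary map vanishes on classes that lift.
\end{proof}

Finally, let $M$ be closed and aspherical, with $\Gamma=\pi_1(M)$. The contractible manifold $\wM$ is spin. If $M$ is spin, put $G=\Gamma$, acting on the pulled-back spin structure. Otherwise let $G$ be the group of all lifts of orientation-preserving deck transformations to the spin structure of $\wM$. In both cases $G$ acts properly and cocompactly on $\wM$, and $\wM$ is its universal space for proper actions.

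\begin{conjecture}[Rational strong Novikov conjecture]\label{conj}
The map $\mu\colon K^G_*(\wM)\otimes\Q\to K_*(C^*_r(G))\otimes\Q$ is injective.
\end{conjecture}

For $G=\Gamma$ the domain is $K_*(M)\otimes\Q$. The conjecture holds, for instance, whenever $\Gamma$, and hence $G$, embeds coarsely into Hilbert space \cite{STY}.

\section{The sign of the Dirac operator}\label{sec:sign}

In this section $G$ acts properly, isometrically and cocompactly on a connected Riemannian manifold $X$, and $Y^n$ is a complete spin $G$-manifold as in Section~\ref{sec:prelim}. We assume that
\begin{equation}\label{eq:curv}
\Sc\geq0\text{ on }Y,\quad\text{and no component of $Y$ is Ricci-flat.}
\end{equation}
Write $H$ for the space of $L^2$-spinors on $Y$, $D$ for the Dirac operator, and $c$ for Clifford multiplication.

\begin{proposition}\label{prop:sign}
Let $f\colon Y\to X$ be a smooth equivariant map with $df=0$ outside $GK$ for some compact set $K\subset Y$. Let $\phi\in C_0(X)$ act on $H$ as multiplication by $\phi\circ f$. Then $F=\sign(D)$ defines a class $[F]\in K_n^G(X)$, and $\mu[F]=0$.
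\end{proposition}

The curvature enters only through the following estimate.

\begin{lemma}\label{lem:local}
Let $K\subset Y$ be compact, and let $\chi$ be the characteristic function of $GK$. There is a constant $C$ such that
\begin{equation}\label{eq:local}
\|\chi\sigma\|\leq C\|D\sigma\|
\end{equation}
for all $\sigma$ in the domain of $D$. In particular, $\ker D=0$.
\end{lemma}

\begin{proof}
Let $Q\subset Y$ be a compact connected smooth domain on which $\Ric$ is not identically zero. We claim that
\begin{equation}\label{eq:poincare}
\int_Q|\sigma|^2\leq C_Q\int_Q|\nabla\sigma|^2
\end{equation}
for all smooth spinors $\sigma$. If not, Rellich's theorem yields a non-zero parallel spinor $\sigma$ on $Q$, which has constant length. The identity
\[
\sum_j c(e_j)R(e_j,v)\sigma=\tfrac12\,c(\Ric(v))\sigma
\]
for the spinor curvature $R$ (see \cite[Section 3.1]{Fr}) then forces $\Ric=0$ on $Q$, a contradiction.

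By \eqref{eq:curv}, finitely many such domains cover $K$. Their $G$-translates satisfy \eqref{eq:poincare} with the same constants, and they cover $GK$ with bounded multiplicity because the action is proper. Summing gives $\|\chi\sigma\|\leq C\|\nabla\sigma\|$ for compactly supported smooth $\sigma$. For such $\sigma$, the Lichnerowicz formula and $\Sc\geq 0$ give $\|\nabla\sigma\|\leq\|D\sigma\|$. These spinors form a core for $D$, so \eqref{eq:local} follows. Since $K$ is arbitrary, $\ker D=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
The operator $F$ is self-adjoint and equivariant, it is odd when $n$ is even, and $F^2=1$ because $\ker D=0$. For real $t\neq0$ put $R_t=(D+it)^{-1}$. By the spectral theorem,
\begin{equation}\label{eq:integral}
F=\lim_{a\to\infty}\frac1\pi\int_{1/a\leq|t|\leq a}R_t\,dt
\end{equation}
in the strong topology, since the corresponding scalar integrals are bounded by $1$ and converge pointwise to the sign function.

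Let $\chi$ be the characteristic function of $GK$. We have $\|DR_t\|\leq1$, $\|R_t\|\leq|t|^{-1}$ and $R_t^*=R_{-t}$. Hence Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:resolvent}
\|\chi R_t\|,\ \|R_t\chi\|\ \leq\ m(t):=\min\{C,|t|^{-1}\},
\qquad \int_\R m(t)^2\,dt<\infty .
\end{equation}
We regard functions on $X$ as functions on $Y$ by composing with $f$. Note that $f$ is Lipschitz, and that its restriction to $GK$ is proper, by equivariance and compactness of $K$.

\smallskip
\noindent\textbf{Step 1: $(H,F)$ is a cycle.}
Let $\phi\in C_c^\infty(X)$. As a function on $Y$, it is bounded and its differential is supported in the compact set $GK\cap f^{-1}(\supp\phi)$. So $\phi$ preserves the domain of $D$, and
\begin{equation}\label{eq:commutator}
[\phi,R_t]=R_t\,c(d\phi)\,R_t=(R_t\chi)\,c(d\phi)\,(\chi R_t).
\end{equation}
This operator is compact, depends norm-continuously on $t\neq0$, and has norm at most $\|d\phi\|_\infty\, m(t)^2$. By \eqref{eq:integral} and \eqref{eq:resolvent},
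\[
[\phi,F]=\frac1\pi\int_\R[\phi,R_t]\,dt
\]
is a norm-convergent integral of compact operators. Thus $[\phi,F]$ is compact, and by density the same holds for all $\phi\in C_0(X)$.

\smallskip
\noindent\textbf{Step 2: $\chi R_t$ lies in the Roe algebra $J$ over $X$.}
The resolvent is a norm limit of operators $u(D)$ with $\widehat u\in C_c^\infty(\R)$, so it suffices to treat $T=\chi u(D)$. This operator is equivariant. It has finite propagation over $Y$, hence over $X$, because $f$ is Lipschitz. For $\phi\in C_c(X)$ the function $\phi\chi$ has compact support in $Y$, so $\phi T$ is compact. By finite propagation, $T\phi=\phi'T\phi$ for some $\phi'\in C_c(X)$, so $T\phi$ is compact too. Hence $T\in J$.

\smallskip
\noindent\textbf{Step 3: the index vanishes.}
Define $V,W\colon H\to\ell^2(G,H)$ by
\[
V\sigma=(\psi_\gamma\sigma)_{\gamma\in G},\qquad
W\sigma=(c(d\psi_\gamma)\sigma)_{\gamma\in G},
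\]
and let operators on $H$ act diagonally on $\ell^2(G,H)$. Then $V$ is an isometry, and $V^*FV$ is the operator $F'$ of \eqref{eq:Fprime}. The function $\sum_\gamma|d\psi_\gamma|^2$ on $Y$ is continuous, invariant and supported in $GK$. So $W$ is bounded and $W=\chi W\chi$. By \eqref{eq:commutator},
\[
R_t-V^*R_tV=\sum_{\gamma}\psi_\gamma[\psi_\gamma,R_t]
=\big(V^*R_t\chi W\big)\,(\chi R_t).
\]
The first factor on the right is $\sum_\gamma\psi_\gamma R_t\,c(d\psi_\gamma)$. It is equivariant and has propagation at most the diameter of $\supp\psi$, so it is a multiplier of $J$. The second factor lies in $J$ by Step 2. The product is therefore in $J$, and its norm is at most $\|W\|\,m(t)^2$. Using \eqref{eq:integral} and \eqref{eq:resolvent} again, we obtain
\[
F-F'=\frac1\pi\int_\R\big(R_t-V^*R_tV\big)\,dt\ \in\ J .
\]
Lemma~\ref{lem:vanish} now gives $\mu[F]=0$.
\end{proof}

\section{Ricci-flatness on spin surgeries}\label{sec:proof}

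\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\Omega_0\subset\wM$ be the lift of $\overline\Omega$ that defines its spin structure. The translates $\gamma\Omega_0$, $\gamma\in\Gamma$, are pairwise disjoint. Replacing each of them by a copy $N_\gamma$ of $N$ gives a $\Gamma$-cover $\wZ$ of $Z$. With the lifted metric, $\wZ$ is complete and satisfies \eqref{eq:curv}. We give $\wM$ an invariant metric that agrees with this one outside $\Gamma\Omega_0$.

By hypothesis, the spin structure on $\wM\setminus\Gamma\Omega_0$ extends over the copy of $N$ that replaces $\Omega_0$. Transporting this extension by $G$ makes $\wZ$ a spin $G$-manifold. (If $M$ is not orientable, the copies form two $G$-orbits, and on the second we use the opposite spin structure of $N$.)

Next we collapse the copies of $N$. Since $\wM$ is contractible, there is a smooth homotopy $k_s\colon\wM\to\wM$ from $k_0=\id$ to a constant map $k_1\equiv x_0$. Choose an open neighborhood $\Omega_1$ of $\Omega_0$ with pairwise disjoint translates, and $\lambda\in C_c^\infty(\Omega_1,[0,1])$ equal to $1$ near $\Omega_0$. Put
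\[
h_s(\gamma x)=\gamma\,k_{s\lambda(x)}(x)\qquad(x\in\Omega_1,\ \gamma\in\Gamma),
\]
and $h_s=\id$ outside $\Gamma\Omega_1$. This is an equivariant, hence proper, homotopy from the identity to a map $h=h_1$ that equals $\gamma x_0$ near $\gamma\Omega_0$. Define
\[
f\colon\wZ\to\wM,\qquad f=h\ \text{ on }\wM\setminus\Gamma\Omega_0,\qquad f=\gamma x_0\ \text{ on }N_\gamma .
\]
The map $f$ is smooth and equivariant, and $df=0$ outside a cocompact set. By Proposition~\ref{prop:sign}, the sign $F$ of the Dirac operator $D$ of $\wZ$ defines a class
\[
\xi=[F]\in K_n^G(\wM)\qquad\text{with}\qquad\mu(\xi)=0 .
\]

It remains to identify $\xi$ on $U=\wM\setminus\Gamma x_0$. The set $O=f^{-1}(U)=h^{-1}(U)$ is open in both $\wZ$ and $\wM$, and $f=h\colon O\to U$ is proper. So for $\phi\in C_c(U)$ the function $\phi\circ f$ has compact support in $\wZ$. We have
\[
F-D(1+D^2)^{-1/2}=b(D)(D+i)^{-1}
\]
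for a bounded Borel function $b$. Hence this self-adjoint operator is locally compact over $U$. Together with (D1) and homotopy invariance, this gives
\[
\xi|_U=f_*\big([D_{\wZ}]|_O\big)=h_*\big([D_{\wM}]|_O\big)
=\big(h_*[D_{\wM}]\big)\big|_U=[D_{\wM}]\big|_U .
\]
By (D2), $\xi$ restricts to a generator of $K_n(B)\cong\Z$ for any small ball $B\subset U$. So $\xi$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some complete metric on $Z$ has $\Sc\geq0$ and is not Ricci-flat. Theorem~\ref{thm:class} then gives an element of infinite order in the kernel of $\mu$, which contradicts Conjecture~\ref{conj}.
\end{proof}

We close with two remarks on the role of the conjecture.

\begin{remark}\label{rem:same}
By the exact sequence of the pair $(\wM,\Gamma x_0)$, the class $[D_{\wM}]-\xi$ comes from the orbit $\Gamma x_0$. So Theorem~\ref{thm:class} says that $\mu[D_{\wM}]$ is the index of a point class. For spin $M$ this means an integer multiple of $[1]\in K_0(C_r^*(\Gamma))$ if $n$ is even, and zero if $n$ is odd. This is the relation that the conjecture is used to exclude in \cite{Wang}, for spin and non-spin $M$ alike. Thus any non-vanishing statement that completes that proof also completes ours.
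\end{remark}

\begin{remark}\label{rem:cover}
Suppose that $M$ is orientable and has a connected spin cover $p\colon M'\to M$ of finite degree $d$. Then rational injectivity of $K_*(M)\to K_*(C_r^*(\Gamma))$ is enough. Indeed, $\Gamma'=\pi_1(M')$ lifts to a subgroup of $G$, and the proof above with $\Gamma'$ in place of $G$ gives a class $\xi'\in K_n(M')$ with zero higher index. By naturality of assembly for $\Gamma'\subset\Gamma$, the class $p_*\xi'\in K_n(M)$ also has zero higher index. It has infinite order, because it restricts to $d$ times a generator on a small ball avoiding the image of $x_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I \textbf{296} (1983), 875--878.

\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.

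\bibitem{Car} G.~Carron, \emph{Un th\'eor\`eme de l'indice relatif}, Pacific J. Math. \textbf{198} (2001), 81--107.

\bibitem{CCZ} S.~Chen, J.~Chu and J.~Zhu, \emph{Positive scalar curvature metrics and aspherical summands}, arXiv:2312.04698.

\bibitem{CL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{Fr} T.~Friedrich, \emph{Dirac operators in Riemannian geometry}, Grad. Stud. Math. 25, Amer. Math. Soc., 2000.

\bibitem{GL80} M.~Gromov and H.~B. Lawson, Jr., \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{GL83} M.~Gromov and H.~B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

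\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford Univ. Press, 2000.

\bibitem{Liu} D.~Liu, \emph{Spectral Geroch conjecture and noncompact area enlargeable summands}, arXiv:2608.24853.

\bibitem{MWXYZ} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu and B.~Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, 2026, github.com/openai/math.

\bibitem{Roe} J.~Roe, \emph{Comparing analytic assembly maps}, Q. J. Math. \textbf{53} (2002), 241--248.

\bibitem{Ros} J.~Rosenberg, \emph{$C^*$-algebras, positive scalar curvature, and the Novikov conjecture}, Publ. Math. IH\'ES \textbf{58} (1983), 197--212.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{STY} G.~Skandalis, J.-L. Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

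\bibitem{Wang} J.~Wang, \emph{Non-negative scalar curvature on spin surgeries and Novikov conjecture}, arXiv:2512.16535.

\bibitem{WZhu} J.~Wang and B.~Zhu, \emph{Sharp bottom spectrum and scalar curvature rigidity}, arXiv:2408.08245.

\bibitem{WZ} X.~Wang and W.~Zhang, \emph{On the generalized Geroch conjecture for complete spin manifolds}, Chinese Ann. Math. Ser. B \textbf{43} (2022), 1143--1146.

\bibitem{XY} Z.~Xie and G.~Yu, \emph{A relative higher index theorem, diffeomorphisms and positive scalar curvature}, Adv. Math. \textbf{250} (2014), 35--73.

\end{thebibliography}

\end{document}
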